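\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Packing transitive triples and directed triangles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-3em}
\begin{abstract}
A {\em transitive triple} is an acyclically oriented triangle. We prove that an oriented graph with $n$ vertices and $m$ arcs has a fractional packing of transitive triples of weight at least $m-\lfloor n^2/3\rfloor$, which is optimal for all $n$ and all $m\ge \lfloor n^2/3\rfloor$. It follows that every tournament contains $(1-o(1))n^2/6$ arc-disjoint transitive triples, so these triples can cover almost all of its arcs. This settles the asymptotic form of a conjecture of Yuster from 2004. We also show that every regular tournament contains $(1-o(1))n^2/10$ arc-disjoint directed triangles, improving a bound of Akaria and Yuster.
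\end{abstract}

\section{Introduction}

How much of a dense graph can be covered by edge-disjoint copies of a small graph? This is among the oldest questions in combinatorics. For triangles the answer goes back to Kirkman: the complete graph on $n$ vertices contains $n^2/6-O(n)$ edge-disjoint triangles, which cover all but $O(n)$ of its edges. Once the edges are oriented there are two kinds of triangle, the {\em transitive triple}, which is acyclic, and the {\em directed triangle}, which is a cycle. Neither kind can be packed by simply choosing a Steiner triple system, since a constant fraction of its triples may be of the other kind. In this paper we study both packing problems for tournaments. Our digraphs are {\em oriented graphs}, that is, they have no loops and at most one arc between any two vertices. We write $u\to v$ if $(u,v)$ is an arc, and $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhood of $v$.

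Denote by $\nu_t(G)$ the maximum number of arc-disjoint transitive triples in $G$. In 2004, Yuster \cite{Y04} conjectured that every tournament $T$ with $n$ vertices satisfies
\begin{equation}\label{e:conj}
\nu_t(T)\ \ge\ \left\lceil \frac{n(n-1)}{6}-\frac n3\right\rceil=\binom n2-\left\lfloor \frac{n^2}{3}\right\rfloor .
\end{equation}
In particular, orienting the complete graph should cost asymptotically nothing. He proved that $\nu_t(T)\ge (0.13-o(1))n^2$. The best bound we know of is $\nu_t(T)\ge(41/300-o(1))n^2$, due to Kabiya and Yuster \cite{KY}, which covers $82\%$ of the arcs.

A {\em fractional packing} of transitive triples gives each of them a nonnegative weight, so that the triples containing any one arc have total weight at most $1$. Let $\nu_t^*(G)$ be the maximum total weight of such a packing. Our main result determines the minimum of $\nu_t^*(G)$ over oriented graphs of a given order and size. The case $m=\binom n2$ is exactly the fractional version of \eqref{e:conj}.

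\begin{theorem}\label{t:main}
Every oriented graph $G$ with $n$ vertices and $m$ arcs has $\nu_t^*(G)\ge m-\lfloor n^2/3\rfloor$.
\end{theorem}

The construction behind Yuster's conjecture shows that this cannot be improved.

\begin{proposition}\label{p:construct}
For all integers $n$ and $m$ with $\lfloor n^2/3\rfloor\le m\le\binom n2$, there is an oriented graph $G$ with $n$ vertices and $m$ arcs such that $\nu_t^*(G)=m-\lfloor n^2/3\rfloor$.
\end{proposition}

By a theorem of Nutov and Yuster \cite{NY}, fractional and integral packing numbers differ by $o(n^2)$. We therefore obtain the asymptotic form of the conjecture.

\begin{corollary}\label{c:main}
Every oriented graph $G$ with $n$ vertices and $m$ arcs has $\nu_t(G)\ge m-n^2/3-o(n^2)$. In particular, every tournament $T$ with $n$ vertices has $\nu_t(T)=(1-o(1))n^2/6$.
\end{corollary}

Directed triangles behave differently, as a tournament need not contain any. The natural setting for them is that of {\em regular} tournaments, in which every vertex has equal in- and out-degree. Let $\nu_c(T)$ and $\nu_c^*(T)$ be the integral and fractional packing numbers of directed triangles. Yuster \cite{Y13} proved that a regular tournament has $\nu_c(T)\ge(1-o(1))n^2/11.5$. Akaria and Yuster \cite{AY} replaced $11.5$ by $11.43$. They also gave regular tournaments with $\nu_c(T)\le(1+o(1))n^2/9$, and conjectured that these are asymptotically extremal. We do not settle this conjecture, but we close more than half of the gap.

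\begin{theorem}\label{t:cyclic}
Every regular tournament $T$ with $n$ vertices has $\nu_c^*(T)\ge n^2/10-n/2$, and hence $\nu_c(T)\ge(1-o(1))n^2/10$.
\end{theorem}

A related argument appears in the work of Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} on feedback arc sets in Eulerian digraphs. They bound the size of an arbitrary feedback arc set from below by counting arcs across a family of cuts, and only then deduce that many arc-disjoint cycles exist. We bound fractional covers of triangles from below, and never construct a packing. For Theorem \ref{t:main} we order the vertices according to the cover, and bound its weight one cut at a time. The proof of Theorem \ref{t:cyclic} uses their lemma that every cut of an Eulerian digraph is balanced.

The paper is arranged as follows. Section 2 deals with transitive triples and proves Theorem \ref{t:main}, Proposition \ref{p:construct} and Corollary \ref{c:main}. Directed triangles are treated in Section 3. In Section 4 we discuss what remains open.

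\section{Transitive triples}

A {\em fractional cover} of the transitive triples of $G$ is a nonnegative weighting $f$ of the arcs in which every transitive triple has weight at least $1$. By linear programming duality, $\nu_t^*(G)$ is the minimum total weight of such a cover. We write $f(xy)=f(yx)$ for the weight of the arc between $x$ and $y$, whatever its direction. The heart of the proof is the following lemma.

\begin{lemma}\label{l:three}
Let $f$ be a fractional cover of the transitive triples of a tournament $T$ with at least three vertices. Then $T$ has three distinct vertices $u,v,w$ such that every other vertex $x$ satisfies
\begin{equation}\label{e:three}
f(xu)+f(xv)+f(xw)\ \ge\ 1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $(u,v)$ be an arc of minimum weight. For $x\ne u,v$ put $\sigma(x)=f(xu)+f(xv)$, and let
$$C=\{x:\ v\to x\to u\}$$
be the set of vertices which form a directed triangle with this arc. If $C$ is nonempty, choose $w\in C$ with $\sigma(w)$ as small as possible. Otherwise let $w$ be any third vertex. Now take $x\ne u,v,w$.

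\medskip
\underline{Case 1.} $x\notin C$. Then $\{u,v,x\}$ is a transitive triple, so $\sigma(x)+f(uv)\ge1$. Since $f(xw)\ge f(uv)$ by the choice of $(u,v)$, we get \eqref{e:three}.

\medskip
\underline{Case 2.} $x\in C$. Then also $w\in C$. Both $x$ and $w$ send an arc to $u$, so $\{u,x,w\}$ is a transitive triple. Both receive an arc from $v$, so $\{v,x,w\}$ is one as well. Therefore
$$f(xu)+f(wu)+f(xw)\ge1\qquad\text{and}\qquad f(xv)+f(wv)+f(xw)\ge1 .$$
The average of these inequalities is $\frac12\big(\sigma(x)+\sigma(w)\big)+f(xw)\ge1$. Since $\sigma(x)\ge\sigma(w)$ by the choice of $w$, we get \eqref{e:three} again.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}.}~
Put $p(n)=\binom n2-\lfloor n^2/3\rfloor$. Then $p(0)=p(1)=p(2)=0$, and for $n\ge3$,
$$p(n)-p(n-3)=(3n-6)-(2n-3)=n-3 .$$

We first show, by induction on $n$, that in a tournament $T$ with $n$ vertices every fractional cover $f$ has total weight at least $p(n)$. This is trivial for $n\le2$. For $n\ge3$, let $u,v,w$ be given by Lemma \ref{l:three}. Summing \eqref{e:three} over all other vertices, we see that the arcs across the cut between $\{u,v,w\}$ and the rest of $T$ have total weight at least $n-3$. The restriction of $f$ to $T-\{u,v,w\}$ is a fractional cover of that tournament, so its weight is at least $p(n-3)$. Hence $f$ has weight at least $n-3+p(n-3)=p(n)$.

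Now let $G$ have $n$ vertices and $m$ arcs, and let $f$ be a fractional cover of $G$ of weight $\nu_t^*(G)$. Complete $G$ to a tournament arbitrarily, and give each of the $\binom n2-m$ new arcs weight $1$. The result is a fractional cover of the tournament. Thus $\nu_t^*(G)+\binom n2-m\ge p(n)$, which is the required bound. \qed

\medskip

\noindent{\bf Proof of Proposition \ref{p:construct}.}~
Split the vertices into three parts $V_1,V_2,V_3$ whose sizes differ by at most one. Take all arcs from $V_1$ to $V_2$, from $V_2$ to $V_3$ and from $V_3$ to $V_1$. There are $\lfloor n^2/3\rfloor$ of them. Add any $m-\lfloor n^2/3\rfloor$ arcs inside the parts. A triangle which meets all three parts is directed, so every transitive triple contains an added arc. Giving weight $1$ to each added arc shows that $\nu_t^*(G)\le m-\lfloor n^2/3\rfloor$, and Theorem \ref{t:main} gives equality. \qed

\medskip

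To pass to integral packings we need the following result of Nutov and Yuster \cite{NY}, which is the directed version of a theorem of Haxell and R\"odl \cite{HR}. It was used for the same purpose in \cite{AY,KY,Y13}. Here $\nu_H$ and $\nu_H^*$ are the integral and fractional packing numbers for arc-disjoint copies of $H$.

\begin{theorem}\label{t:NY}
For every oriented graph $H$ and every $\varepsilon>0$ there is an $n_0$ such that every oriented graph $G$ with $n\ge n_0$ vertices has $\nu_H(G)\ge\nu_H^*(G)-\varepsilon n^2$.
\end{theorem}

\noindent{\bf Proof of Corollary \ref{c:main}.}~
The first statement follows from Theorems \ref{t:main} and \ref{t:NY}, with $H$ the transitive triple. For a tournament it gives $\nu_t(T)\ge n^2/6-o(n^2)$. On the other hand $\nu_t(T)\le\binom n2/3$, as each triple uses three arcs. \qed

\section{Directed triangles in regular tournaments}

In this section $T$ is a regular tournament with $n=2d+1$ vertices, and {\em triangle} means directed triangle. For disjoint vertex sets $X$ and $Y$, let $e(X,Y)$ be the number of arcs from $X$ to $Y$. The triangles through a vertex $v$ correspond to the arcs from $N^+(v)$ to $N^-(v)$. Since $T$ is Eulerian, each of its cuts is crossed equally often in the two directions (\cite{HMSSY}, Lemma 2.1). So for every vertex set $X$,
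\begin{equation}\label{e:balance}
e(X,V\setminus X)=e(V\setminus X,X)=|X|(n-|X|)/2 .
\end{equation}
We need two consequences of this. The first is classical, and the second is a form of Landau's inequality for score sequences \cite{L}.

\begin{lemma}\label{l:cut}
The tournament $T$ has $(n^3-n)/24$ triangles. Moreover, for every vertex $v$ and all $A\subseteq N^-(v)$ and $B\subseteq N^+(v)$,
$$e(A,N^+(v))\ge\binom{|A|}2\qquad\text{and}\qquad e(N^-(v),B)\ge\binom{|B|}2 .$$
\end{lemma}

\begin{proof}
By \eqref{e:balance}, exactly $d(d+1)/2=(n^2-1)/8$ arcs leave $N^+(v)$, and they all end in $N^-(v)$. So every vertex lies in $(n^2-1)/8$ triangles, which gives the first statement.

Let $b=|B|$. By \eqref{e:balance}, exactly $b(2d+1-b)/2$ arcs enter $B$. Of these, $b$ start at $v$ and at most $b(d-b)$ start in $N^+(v)\setminus B$. At least $\binom b2$ arcs remain, and they start in $N^-(v)$. The bound for $A$ follows by reversing all arcs.
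\end{proof}

Fix a vertex $v$ and sets $A\subseteq N^-(v)$ and $B\subseteq N^+(v)$. Among the triangles through $v$, let $t(A)$ be the number which meet $A$, let $t(B)$ be the number which meet $B$, and let $t(A,B)$ be the number which meet both. Define
$$\Phi_v(A,B)=\frac{t(A)+t(B)}2-\frac23\,t(A,B).$$
We will average the following estimate over a family of pairs $(A,B)$ determined by the cover. Its proof comes after the proof of the theorem.

\begin{lemma}\label{l:local}
For all $v$, $A$ and $B$ as above,
$$\Phi_v(A,B)\ \le\ \frac n6\big(|A|+|B|\big)+\frac{n^2}{120}+\frac n8 .$$
\end{lemma}

\noindent{\bf Proof of Theorem \ref{t:cyclic}.}~
By duality, there is a nonnegative weighting $f$ of the arcs, of total weight $\nu_c^*(T)$, in which every triangle has weight at least $1$. As the total weight is minimum, all values of $f$ lie in $[0,1]$. Write $z_+=\max\{z,0\}$, and for $x,y\in[0,1]$ put
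$$g(x,y)=\frac{x+y}2-\frac23\,(x+y-1)_+ .$$

\noindent{\bf Claim.} If $x,y,z\in[0,1]$ and $x+y+z\ge1$, then $g(x,y)+g(y,z)+g(z,x)\ge1$.

\begin{proof}
Let $s=x+y+z$ and $R=(x+y-1)_++(y+z-1)_++(z+x-1)_+$. The sum in the claim equals $s-\frac23R$, so we must show that $R\le\frac32(s-1)$. If at most one term of $R$ is positive, then $R\le s-1$. If exactly two are positive, say those involving $x$, then $R=(s-1)+(x-1)\le s-1$. If all three are positive, then $R=2s-3\le\frac32(s-1)$, because $s\le3$.
\end{proof}

For a vertex $v$, let
$$G_v=\sum g\big(f(uv),f(vw)\big),$$
where the sum is over all triangles $u\to v\to w\to u$ through $v$. Each triangle contributes one term at each of its three vertices, and by the claim these three terms add up to at least $1$. Hence Lemma \ref{l:cut} gives
\begin{equation}\label{e:lower}
\sum_v G_v\ \ge\ \frac{n^3-n}{24}.
\end{equation}

To bound $G_v$ from above, choose $\tau\in(0,1)$ uniformly at random and set
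$$A=\{u\in N^-(v):\ f(uv)>\tau\},\qquad B=\{w\in N^+(v):\ f(vw)>1-\tau\}.$$
Suppose that $u\in N^-(v)$ and $w\in N^+(v)$ have $f(uv)=x$ and $f(vw)=y$. Then $u\in A$ with probability $x$, and $w\in B$ with probability $y$. Both events occur exactly when $1-y<\tau<x$, which has probability $(x+y-1)_+$. It follows that $G_v$ is the expectation of $\Phi_v(A,B)$. Also, the expectation of $|A|+|B|$ is the total weight $f_v$ of the arcs incident with $v$. By Lemma \ref{l:local},
$$G_v\ \le\ \frac n6\,f_v+\frac{n^2}{120}+\frac n8 .$$
We sum this over $v$, using $\sum_v f_v=2\nu_c^*(T)$, and compare with \eqref{e:lower}:
$$\frac{n^3-n}{24}\ \le\ \frac n3\,\nu_c^*(T)+\frac{n^3}{120}+\frac{n^2}8 .$$
Therefore
$$\nu_c^*(T)\ \ge\ \frac{n^2}{10}-\frac{3n}8-\frac18\ \ge\ \frac{n^2}{10}-\frac n2 .$$
The bound for $\nu_c(T)$ follows from Theorem \ref{t:NY}, with $H$ the directed triangle. \qed

\medskip

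\noindent{\bf Proof of Lemma \ref{l:local}.}~
Let $a=|A|$ and $b=|B|$. Reversing all arcs interchanges the roles of $A$ and $B$, so we may assume that $a\ge b$. Put
$$m_A=e(A,N^+(v)),\qquad m_B=e(N^-(v),B),\qquad \mu=e(A,B).$$
A vertex $u\in N^-(v)$ and a vertex $w\in N^+(v)$ form a triangle with $v$ unless $u\to w$. Thus $t(A)=ad-m_A$, $t(B)=bd-m_B$ and $t(A,B)=ab-\mu$. Since $d<n/2$,
$$\Phi_v(A,B)\ \le\ \frac{n(a+b)}4-\frac{2ab}3-\frac{m_A+m_B}2+\frac{2\mu}3 .$$
Clearly $\mu\le\min\{m_A,m_B,ab\}$, and so
$$\frac{2\mu}3=\frac\mu2+\frac\mu6\ \le\ \frac{m_B}2+\frac16\min\{m_A,ab\}.$$
Consequently,
$$\Phi_v(A,B)-\frac{n(a+b)}6\ \le\ \frac{n(a+b)}{12}-\frac{2ab}3+\min\left\{-\frac{m_A}3,\ \frac{ab}6-\frac{m_A}2\right\}.$$
By Lemma \ref{l:cut} and $a\le n/2$, we have $m_A\ge a^2/2-n/4$. Write $a=\alpha n$ and $b=\beta n$, so that $0\le\beta\le\alpha$. Then the right-hand side above is at most $n^2\min\{\varphi_1,\varphi_2\}+n/8$, where
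$$\varphi_1=\frac\alpha{12}-\frac{\alpha^2}6+\beta\left(\frac1{12}-\frac{2\alpha}3\right),\qquad
\varphi_2=\frac\alpha{12}-\frac{\alpha^2}4+\beta\left(\frac1{12}-\frac\alpha2\right).$$
It remains to check that $\min\{\varphi_1,\varphi_2\}\le1/120$.

\medskip
\underline{Case 1.} $\alpha\le1/8$. Here $\varphi_1$ is nondecreasing in $\beta$. Taking $\beta=\alpha$ gives
$$\varphi_1\ \le\ \frac\alpha6-\frac{5\alpha^2}6=\frac1{120}-\frac56\left(\alpha-\frac1{10}\right)^2\ \le\ \frac1{120}.$$

\underline{Case 2.} $1/8<\alpha<1/6$. Here $\varphi_1$ is decreasing in $\beta$ and $\varphi_2$ is increasing. At $\beta=\alpha/2$ both equal $\alpha/8-\alpha^2/2$. Hence their minimum never exceeds this value, which is at most $1/128$.

\medskip
\underline{Case 3.} $\alpha\ge1/6$. Here $\varphi_2$ is nonincreasing in $\beta$, so $\varphi_2\le\alpha/12-\alpha^2/4\le1/144$. \qed

\section{Concluding remarks}

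We have not proved the exact inequality \eqref{e:conj} for integral packings. It allows at most $n$ arcs to remain uncovered, whereas Corollary \ref{c:main} leaves $o(n^2)$. Theorem \ref{t:main} shows that there is no fractional obstruction to \eqref{e:conj} for any $n$. When $3$ divides $n$, an optimal packing of the tournament in Proposition \ref{p:construct} would have to use every arc inside the parts, so a proof needs exact decomposition methods.

Lemma \ref{l:three} uses only one property of tournaments, that no four vertices span three directed triangles. The same proof therefore gives the following statement. If $\mathcal F$ is any family of triangles of $K_n$ with at most two members on every four vertices, then the triangles outside $\mathcal F$ have a fractional packing of weight at least $\binom n2-\lfloor n^2/3\rfloor$.

For directed triangles in regular tournaments, the correct constant now lies between $1/10$ and $1/9$. One might hope to reach $1/9$ by sharpening Lemma \ref{l:local}. The next proposition shows that this is not possible.

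\begin{proposition}\label{p:tight}
For every $s\ge1$ there is a regular tournament with $n=10s+3$ vertices, a vertex $v$, and sets $A\subseteq N^-(v)$ and $B\subseteq N^+(v)$ of size $s$, such that
$$\Phi_v(A,B)=\frac n6\big(|A|+|B|\big)+\frac{n^2}{120}-O(n).$$
\end{proposition}

\begin{proof}
Let $N^-(v)=A\cup A'$ and $N^+(v)=B\cup B'$, where $A=\{a_1,\ldots,a_s\}$, $B=\{b_1,\ldots,b_s\}$, and each of $A'$ and $B'$ spans a regular tournament with $4s+1$ vertices. For $i<j$ let $a_j\to a_i$ and $b_i\to b_j$. Take all arcs from $A$ to $A'$ and from $B'$ to $B$. The arcs from $N^+(v)$ to $N^-(v)$ are the following:
\begin{itemize}
\item all arcs from $B$ to $A'$ and from $B'$ to $A$,
\item the arcs $(b_i,a_j)$ with $i+j>s$,
\item the arcs of an $(s+1)$-regular bipartite graph, directed from $B'$ to $A'$.
\end{itemize}
All remaining pairs are directed from $N^-(v)$ to $N^+(v)$.

The vertex $b_i$ has out-degree $(s-i)+(4s+1)+i=5s+1$, and each vertex of $B'$ has out-degree $2s+s+s+(s+1)=5s+1$. Symmetrically, each vertex of $N^-(v)$ has in-degree $5s+1$. So the tournament is regular. We have $t(A)=t(B)=s(4s+1)+\binom{s+1}2$ and $t(A,B)=\binom{s+1}2$, and hence $\Phi_v(A,B)=25s^2/6+O(s)$. The quantity $\frac n6\cdot2s+\frac{n^2}{120}$ is also $25s^2/6+O(s)$.
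\end{proof}

In this example only one vertex $v$ is required to have such a neighborhood. It would be interesting to improve Theorem \ref{t:cyclic} by comparing the neighborhoods of different vertices.

\end{document}
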